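\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Bochner--Riesz Multipliers and Ditkin's Condition]{Bochner--Riesz Multipliers and Ditkin's Condition for the Disc via Nonlinear Fourier Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions in $L^p(\R^2)$ whose spectrum lies on one side of the unit circle. On such functions, a smooth multiplier of the $\delta$-neighborhood of the circle has norm $O((\log\frac1\delta)^{1/p-1/2})$ for all $1\le p\le 2$, and the exponent is optimal. Without the spectral condition, the norm grows like a power of $1/\delta$ when $p<4/3$.

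As a consequence, we determine the Bochner--Riesz critical index on the Paley--Wiener space of the disc for every $p$. In particular, every positive order is admissible in $L^1$, where the classical threshold is $1/2$. We also show that the closed disc satisfies Ditkin's condition for all elements of the Fourier algebra having half a logarithm of smoothness. Whether this last hypothesis can be removed is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A(\R^2)$ be the algebra of Fourier transforms $f=\widehat F$ of integrable functions, with norm $\|f\|_A=\|F\|_1$. Suppose that $f\in A(\R^2)$ vanishes on a closed set $E$. One says that $f$ satisfies \emph{Ditkin's condition} at $E$ if it is a limit of products $gf$ with $g\in C_c^\infty(\R^2\setminus E)$. If this holds for every such $f$, then $E$ is a \emph{Ditkin set}, or Calder\'on set. This strengthening of spectral synthesis is stable under finite unions, and polygons have it (see \cite[\S7.5]{Rud62}). The closed disc and, by \cite{Her58}, the circle are sets of synthesis. To our knowledge, it is not known whether the closed disc is a Ditkin set.

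The natural approach is to cut $f$ off at distance $\delta$ from the circle, but such a cutoff has norm of order $\delta^{-1/2}$ in $A(\R^2)$. The same phenomenon governs the Bochner--Riesz operators $T^\lambda$, with multipliers $(1-|\xi|^2)_+^\lambda$. For these one has the following result of Herz and Carleson--Sj\"olin.

\begin{thm}[{\cite{Her54}, \cite{CS72}}]\label{thm:CS}
Let $1\le p\le\infty$ and $\lambda>0$. Then $T^\lambda$ is bounded on $L^p(\R^2)$ if and only if $\lambda>2\left|\frac1p-\frac12\right|-\frac12$.
\end{thm}

C\'ordoba \cite{Cor79} made this precise in the range $4/3\le p\le4$: there, a smooth multiplier of an annulus of width $\delta$ has norm $O((\log\frac1\delta)^{|1/p-1/2|})$. For $p<4/3$, a power of $\delta$ is lost already on a function whose Fourier transform equals $1$ near the circle. Such a function is of no concern for Ditkin's condition, where the Fourier transform vanishes on one side of the circle. One may therefore ask what the true cost of the cutoff is for these functions.

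Let $B$ be the open unit disc. We call $F\in L^p(\R^2)$ \emph{one-sided} if its spectrum is contained in $\overline B$ or in $\R^2\setminus B$. Our main result says that, for one-sided functions, C\'ordoba's estimate continues down to $p=1$. Adapted multipliers are defined in Definition~\ref{def:adapted}; the basic example is $g((|\xi|-1)/\delta)$ with $g\in C_c^\infty(-1,1)$.

\begin{thm}\label{thm:main}
Let $1\le p\le2$ and $0<\delta\le\frac12$, and let $m$ be a $\delta$-adapted multiplier. Then every one-sided $F\in L^p(\R^2)$ satisfies
\begin{equation}\label{eq:main}
\|m(D)F\|_p\le C\Big(\log\frac1\delta\Big)^{\frac1p-\frac12}\|F\|_p,\tag{$\star$}
\end{equation}
with $C$ independent of $\delta$ and $F$. On either side of the circle, the exponent $\frac1p-\frac12$ cannot be lowered.
\end{thm}

This settles the Bochner--Riesz problem on the Paley--Wiener space $\PW^p$ of functions in $L^p(\R^2)$ with spectrum in $\overline B$, in the sense that it gives the critical index. Unlike the index in Theorem~\ref{thm:CS}, it is not symmetric under $p\mapsto p'$.

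\begin{thm}\label{thm:BR}
Let $1\le p\le\infty$ and $\lambda>0$. The operator $T^\lambda$ is bounded on $\PW^p$ if $\lambda>\frac12-\frac2p$, and unbounded if $\lambda<\frac12-\frac2p$. In particular, it is bounded on $\PW^1$ for every $\lambda>0$.
\end{thm}

For Ditkin's condition we obtain the following.

\begin{thm}\label{thm:Ditkin}
Let $E=\overline B$ or $E=\R^2\setminus B$, and let $f=\widehat F\in A(\R^2)$ vanish on $E$. If
\begin{equation}\label{eq:tail}
\liminf_{R\to\infty}\ (\log R)^{1/2}\int_{|z|>R}|F(z)|\,dz=0,
\end{equation}
then $f$ satisfies Ditkin's condition at $E$. This applies whenever $(\log(2+|z|))^{1/2}F$ is integrable.
\end{thm}

With the classical bound $\delta^{-1/2}$, the same argument requires $|z|^{1/2}F$ to be integrable. Thus half a derivative is replaced by half a logarithm. We stress that we have not been able to remove \eqref{eq:tail}, so we do \emph{not} decide whether the disc is a Ditkin set.

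\medskip

The idea of the proof is to use the freedom left by duality. A one-sided function annihilates everything with spectrum on the other side. Given a bounded function $b$, it is therefore enough to make $m(D)b$ nearly bounded by adding frequencies on that other side. The correction will be nonlinear in $b$.

The closest earlier result is discrete. Yudin \cite{Yud01} showed that, if the Fourier coefficients of an integrable function on the two-dimensional torus vanish on one side of a strictly convex curve, then the coefficients on the curve are square summable; see also Fournier \cite{Fou14}. This is a relative of Paley's inequality. Our corrections start from two classical devices for proving that inequality by duality, namely products of Rudin--Shapiro type and Schur's algorithm (see \cite{Fou74,Fou79}, and \cite{TT12} for their interpretation as nonlinear Fourier transforms). Two further steps are needed on $\R^2$:
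\begin{enumerate}
\item The coefficients become functions, and the sum of their squares is unbounded. We normalize each factor by an outer function whose spectrum runs along a tangent of the circle, toward the side where it does no harm.
\item This normalization changes the linear term. We measure the change in a norm modelled on integration along lines, and remove it by induction on $\delta$.
\end{enumerate}
Damping by outer functions is a familiar tool in one variable, as in \cite{MPS81}. Bochner--Riesz operators of negative order have been studied on functions whose Fourier transform vanishes on the curve, see \cite{Sto16,GS18}, and weighted Fourier inequalities on $\PW^p$ are the subject of \cite{BP26}. We do not use these results.

\subsection*{Outline of the paper}

Section~\ref{sec:background} fixes the notation and a local model of the circle. Section~\ref{sec:motivation} explains the method for pure exponentials and the obstacle to extending it.

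In Section~\ref{sec:ridge}, we construct the corrections for functions with spectrum on finitely many tangent segments (Proposition~\ref{prop:ridge}). Section~\ref{sec:completion} reduces functions with spectrum in a thin annulus to this case (Proposition~\ref{prop:completion}). Theorem~\ref{thm:main} is proved in Section~\ref{sec:annuli}, and the two applications are given in Section~\ref{sec:applications}.

\section{Background and notation}\label{sec:background}

\subsection{Spectra}
Points of the plane are written $z=(x,y)$, and frequencies $\xi=(s,t)$. The spectrum $\spec F$ is the support of $\widehat F$, normalized so that $\spec e^{iz\cdot\xi}=\{\xi\}$. We write $m(D)$ for the operator with multiplier $m$. Constants implied by $\lesssim$ never depend on $\delta$, and we always put
\[
\beta=\delta^{1/2}.
\]

We use the following standard facts without comment. For bounded functions, $\spec\overline G=-\spec G$, and $\spec(GH)$ lies in the closure of $\spec G+\spec H$. Having spectrum in a given closed set is preserved by bounded pointwise limits. If $F\in L^p$ has compact spectrum, disjoint from that of $H\in L^{p'}$, then $\int F\overline H=0$.

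\subsection{Adapted multipliers and the local model}

\begin{defi}\label{def:adapted}
Fix constants $C_{a,b}$, $a,b\ge0$. A smooth function $m$ is \emph{$\delta$-adapted} if it is supported in $\{\,||\xi|-1|\le\delta\}$ and, in polar coordinates,
\[
|\partial_r^a\partial_\theta^b m|\le C_{a,b}\,\delta^{-a-b/2}.
\]
The constant in \eqref{eq:main} may depend on $p$ and on the $C_{a,b}$.
\end{defi}

We fix a smooth function $\varphi$ on $\R$ such that
\[
1\le\varphi''\le2,\qquad \varphi(s)=-\sqrt{1-s^2}\quad\text{for }|s|\le\tfrac12 .
\]
Near this arc, $\overline B$ is the set $t\ge\varphi(s)$. The tangent at $\nu$ is the graph of $\ell_\nu(s)=\varphi(\nu)+\varphi'(\nu)(s-\nu)$, and
\begin{equation}\label{eq:tangent}
0\le\varphi(s)-\ell_\nu(s)\le(s-\nu)^2 .
\end{equation}

A sign $\sigma\in\{+,-\}$ will indicate the side on which frequencies may be added: the convex side $t>\varphi(s)$ if $\sigma=+$, and the concave side if $\sigma=-$. For bounded functions we write $G\equiv_\delta H$ if $\spec(G-H)$ does not meet the open set
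\[
U_\delta^\sigma=\{(s,t):\ |s|<1,\ \ \sigma(t-\varphi(s))<\delta\}.
\]
Note that $G\equiv_{\delta'}H$ implies $G\equiv_\delta H$ when $\delta\le\delta'$.

\subsection{Outer functions}
The next lemma is the Fej\'er--Riesz factorization on the line, with the phase normalized at height $1/\delta$.

\begin{lemma}\label{lem:outer}
Let $A$ be a function on $\R$ with $|A|\le\frac14$ and $\spec A\subset[-\beta,\beta]$. There is a holomorphic function $h$ on the upper half-plane, with $\Re h\ge0$, such that the boundary values of $\alpha=e^{-h}$ satisfy
\[
|\alpha|^2+|A|^2=1,\qquad \spec\alpha\subset[0,2\beta],
\]
and such that, for $0<\Im\zeta\le2/\delta$,
\begin{equation}\label{eq:h}
|h(\zeta)|\lesssim(1+\delta|\Re\zeta|)\int_\R\frac{|A(v)|^2}{|\zeta-v|\,(1+\delta|v|)}\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=-\frac12\log(1-|A|^2)$, so that $0\le\rho\le|A|^2$, and set
\[
h(\zeta)=\frac i\pi\int_\R\Big(\frac1{\zeta-v}+\frac{v}{v^2+\delta^{-2}}\Big)\rho(v)\,dv
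=\frac i\pi\int_\R\frac{(1+\delta^2\zeta v)\,\rho(v)}{(\zeta-v)(1+\delta^2v^2)}\,dv .
\]
The second expression gives \eqref{eq:h}. Since $\Re h$ is the Poisson integral of $\rho$, both $\alpha$ and $1/\alpha$ are bounded and holomorphic. Hence their spectra lie in $[0,\infty)$. On the real line, $\alpha=(1-|A|^2)/\overline\alpha$, which shows that $\spec\alpha\subset(-\infty,2\beta]$.
\end{proof}

In particular, $\alpha$ extends to an entire function.

\section{The case of pure exponentials}\label{sec:motivation}

This section only serves as motivation, and the argument in it is known (cf.\ \cite{Fou74}, \cite{Yud01}).

Let $\xi_1,\dots,\xi_N$ be points of the graph of $\varphi$, ordered from left to right, and let $r_j=c_je^{iz\cdot\xi_j}$ with $\sum|c_j|^2\le1$. The matrix
\[
\prod_{j=1}^N\begin{pmatrix}1&r_j\\-\overline{r_j}&1\end{pmatrix}
\]
has norm $\prod(1+|r_j|^2)^{1/2}\le e^{1/2}$. Its upper right entry is $\sum r_j$ plus terms with frequencies $\xi_{j_1}-\xi_{j_2}+\dots+\xi_{j_{2k+1}}$, where $k\ge1$ and $j_1<\dots<j_{2k+1}$. By strict convexity, these frequencies lie above the graph. So $\sum r_j$ can be made bounded by adding frequencies on the convex side.

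For a function with spectrum in an annulus of width $\delta$, the $r_j$ are replaced by its pieces on about $\delta^{-1/2}$ arcs. Their moduli are essentially constant on tubes of length $\delta^{-1}$, in different directions. All these tubes may pass through one point, where the product is then exponentially large. Dividing the $j$-th factor by $(1+|r_j|^2)^{1/2}$ restores the bound. However, it moves the other frequencies in both directions along the $j$-th tangent, and hence also to the wrong side of the curve. The remedy is to put $\overline{\alpha_j}$ and $\alpha_j$ on the diagonal, with $\alpha_j$ as in Lemma~\ref{lem:outer}.

\section{Nonlinear sums of ridge functions}\label{sec:ridge}

\subsection{The construction}
Throughout this section, $\delta<1/100$, and $\nu_1<\dots<\nu_N$ are points of $[-\frac12,\frac12]$ with $\nu_{j+1}-\nu_j\ge200\beta$. We write
\[
\gamma_j=\varphi'(\nu_j),\qquad e_j(x,y)=e^{i(\nu_jx+\varphi(\nu_j)y)} .
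\]
A \emph{ridge function} at $\nu_j$ is a function
\[
r_j(x,y)=e_j(x,y)\,A_j(x+\gamma_jy),\qquad \spec A_j\subset[-\beta,\beta].
\]
Its spectrum lies on the tangent at $\nu_j$. By \eqref{eq:tangent},
\begin{equation}\label{eq:specr}
\spec r_j\subset\{|s-\nu_j|\le\beta,\ \ 0\le\varphi(s)-t\le\delta\}.
\end{equation}
Assume that $|A_j|\le\frac14$, and let $\alpha_j=e^{-h_j}$ be given by Lemma~\ref{lem:outer}. We also write $\alpha_j$ for the function $\alpha_j(x+\gamma_jy)$ on the plane. Its spectrum lies in the segment $\{\kappa(1,\gamma_j):0\le\kappa\le2\beta\}$. Put
\begin{equation}\label{eq:mu}
\mu_j=\prod_{i<j}\overline{\alpha_i}\prod_{i>j}\alpha_i\quad\text{if }\sigma=+,\qquad\qquad
\mu_j=\prod_{i<j}\alpha_i^3\quad\text{if }\sigma=-.
\end{equation}

\begin{prop}\label{prop:ridge}
For either sign $\sigma$, there is a function $G$ such that
\begin{enumerate}[\upshape(i)]
\item $|G|\le1$;
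\item $\spec\big(G-\sum_jr_j\mu_j\big)\subset\{\sigma(t-\varphi(s))\ge100\delta\}$;
\item $\displaystyle\int\frac{|G(z)|^2}{(1+\delta|z|)^{10}}\,dz\lesssim\frac1\delta\sum_j\int\frac{|A_j(v)|^2}{(1+\delta|v|)^2}\,dv$.
\end{enumerate}
\end{prop}

For (iii) we use the following weight. Convolve $(1+|z|)^{-10}$ with a nonzero, nonnegative Schwartz function with spectrum in $B$, and evaluate the result at $\delta z$. This gives a function $w$ which is comparable to $(1+\delta|z|)^{-10}$ and has spectrum in $\delta B$. It is entire, and $|w(x+i\eta,y)|\lesssim(1+\delta|z|)^{-10}$ for $|\eta|\le1/\delta$. Any bounded function with spectrum in $\{|s|\ge\beta\}$ has integral zero against $w$.

\subsection{The convex side}

\begin{proof}[Proof of Proposition~\ref{prop:ridge} for $\sigma=+$]
The matrices
\[
M_j=\begin{pmatrix}\overline{\alpha_j}&r_j\\-\overline{r_j}&\alpha_j\end{pmatrix}
\]
are unitary. Let $(P,G)$ be the first row of $M_1\cdots M_N$. Then $|P|^2+|G|^2=1$, which gives (i).

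Expanding the product, $G$ (resp.\ $P$) is the sum, over all sets $J=\{j_1<j_2<\cdots\}$ of odd (resp.\ even) size, of the terms
\[
\pm\,r_{j_1}\overline{r_{j_2}}\,r_{j_3}\cdots\prod_{i\notin J}\alpha_i^*.
\]
Here $\alpha_i^*=\overline{\alpha_i}$ if an even number of elements of $J$ precede $i$, and $\alpha_i^*=\alpha_i$ otherwise. The sets of size one contribute $\sum r_j\mu_j$.

Consider a set of size $2k+1$ with $k\ge1$, and write $\Gamma(s)=(s,\varphi(s))$. By \eqref{eq:specr}, every frequency of the corresponding term has the form
\[
(s,t)=\sum_{l=1}^{2k+1}(-1)^{l-1}\Gamma(s_l)+\sum_{i\notin J}\kappa_i(1,\gamma_i)+(0,e).
\]
Here $|s_l-\nu_{j_l}|\le\beta$, $|e|\le(k+1)\delta$ and $|\kappa_i|\le2\beta$. Moreover, $\kappa_i\le0$ if $\alpha_i^*=\overline{\alpha_i}$, and $\kappa_i\ge0$ otherwise.

By the intermediate value theorem, there is an interval $I_i\ni\nu_i$ of length $2\beta$ on which $\varphi'$ has mean $\gamma_i$. Define
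\[
\vartheta=\mathbf 1_{[-1,s_1]\cup[s_2,s_3]\cup\dots\cup[s_{2k},s_{2k+1}]}+\sum_{i\notin J}\frac{\kappa_i}{2\beta}\mathbf 1_{I_i}.
\]
The $I_i$ are disjoint and contain no $s_l$. The signs of the $\kappa_i$ therefore give $0\le\vartheta\le1$. By construction, $(s,t-e)=\Gamma(-1)+\int\vartheta\,\Gamma'$.

Let $V(v)=-1+\int_{-1}^v\vartheta$. Then $V(v)\le v$ and $\varphi(s)=\varphi(-1)+\int\vartheta\cdot(\varphi'\circ V)$. Since $\varphi''\ge1$, we get
\[
t-e-\varphi(s)=\int\vartheta(v)\big(\varphi'(v)-\varphi'(V(v))\big)\,dv\ge\iint_{-1<v'<v}(1-\vartheta(v'))\,\vartheta(v)\,dv'\,dv .
\]
For $1\le l\le k$, the function $\vartheta$ vanishes on a subinterval of $[s_{2l-1},s_{2l}]$ of length $197\beta$. It equals $1$ on a subinterval of $[s_{2l},s_{2l+1}]$ of the same length. Hence $t-\varphi(s)\ge197^2k\delta-(k+1)\delta\ge100\delta$, and (ii) follows.

For (iii), let $P_0=\prod\overline{\alpha_i}$. If $j<j'$, the product $r_j\overline{r_{j'}}\prod_{j<i<j'}\alpha_i$ has spectrum in $\{s\le-\beta\}$. Each $\overline{\alpha_i}$ has spectrum in $\{s\le0\}$. Thus $\spec(P-P_0)\subset\{s\le-\beta\}$. Using $|G|^2=1-|P|^2\le2\Re(1-P)$, we obtain
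\[
\int|G|^2w\le2\Re\int(1-P_0)\,w .
\]
Shift the integration in $x$ to the line $\Im x=-1/\delta$. Since $\Re h_j\ge0$, estimate \eqref{eq:h} gives
\[
|1-P_0(x-i/\delta,y)|\le\sum_j|h_j(x+\gamma_jy+i/\delta)|\lesssim(1+\delta|z|)^2\,\delta\sum_j\int\frac{|A_j(v)|^2}{(1+\delta|v|)^2}\,dv .
\]
Integration against $|w(x-i/\delta,y)|$ yields (iii).
\end{proof}

\subsection{The concave side}

\begin{proof}[Proof of Proposition~\ref{prop:ridge} for $\sigma=-$]
Starting from $G_{N+1}=0$, define
\[
u_j=\alpha_j^3G_{j+1},\qquad G_j=r_j+\frac{u_j}{1+\overline{r_j}u_j},\qquad G=G_1 .
\]
Assume inductively that $|G_{j+1}|<1$, and write $\rho=|r_j|^2\le\frac1{16}$. A computation gives
\[
|1+\overline{r_j}u_j|^2(1-|G_j|^2)=1-\rho-2\rho\Re(\overline{r_j}u_j)-(1+\rho+\rho^2)|u_j|^2 .
\]
We have $|\overline{r_j}u_j|\le\frac14$ and $|u_j|^2=(1-\rho)^3|G_{j+1}|^2$. Also, $(1+\rho+\rho^2)(1-\rho)^3\le(1-\rho)^2\le1-\frac32\rho$. Therefore
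\begin{equation}\label{eq:schur}
|1+\overline{r_j}u_j|^2(1-|G_j|^2)\ge\big(1-\tfrac32|r_j|^2\big)(1-|G_{j+1}|^2).
\end{equation}
In particular $|G_j|<1$, which proves (i).

Write $d(\xi)=\varphi(s)-t$, and consider the closed sets
\[
H_j=\{s\ge\nu_j-\beta,\ d\ge0\},\qquad H_j'=\{s\ge\nu_j-\beta,\ d\ge100\delta\}.
\]
We need two observations.
\begin{enumerate}[(a)]
\item If $i<j$, then $H_j$ and $H_j'$ are stable under adding $\kappa(1,\gamma_i)$ with $\kappa\ge0$. Indeed, $\varphi'\ge\gamma_i$ on $[\nu_i,\infty)$.
\item If $\xi,\xi'\in H_{j+1}$ and $\xi_0\in\spec r_j$, then $\xi+\xi'-\xi_0\in H_{j+1}'$. Indeed, $s-s_0$ and $s'-s_0$ are at least $198\beta$, and $\varphi''\ge1$ gives
\[
d(\xi+\xi'-\xi_0)\ge d(\xi)+d(\xi')-d(\xi_0)+(s-s_0)(s'-s_0)\ge(198^2-1)\delta .
\]
\end{enumerate}
Now $G_j=r_j+u_j+Z_j$, with the uniformly convergent series
\[
Z_j=\sum_{k\ge1}u_j(-\overline{r_j}u_j)^k .
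\]
If $\spec G_{j+1}\subset H_{j+1}$, then $\spec u_j\subset H_{j+1}$ by (a), and $\spec Z_j\subset H_{j+1}'$ by (b). Hence $\spec G_j\subset H_j$, and these inclusions hold for all $j$. Unwinding the recursion gives $G=\sum_j\mu_j(r_j+Z_j)$. By (a), $\spec(\mu_jZ_j)\subset H_{j+1}'$. This proves (ii).

Finally, taking logarithms in \eqref{eq:schur} and summing over $j$, we find
\[
|G|^2\le-\log(1-|G|^2)\le2\sum_j|r_j|^2+2\Re\sum_j\log(1+\overline{r_j}u_j).
\]
By its power series, each logarithm on the right has spectrum in $\{s\ge\beta\}$. Hence $\int|G|^2w\le2\sum_j\int|r_j|^2w$, which implies (iii).
\end{proof}

\section{Bounded completions of functions with spectrum in an annulus}\label{sec:completion}

\subsection{Families of cap functions}
For $0<\delta\le1$, we define the caps and the kernel
\begin{gather*}
\Theta_\delta(\nu)=\{|s-\nu|\le\beta,\ \ |t-\ell_\nu(s)|\le\delta\},\\
k_\delta(x,s)=\frac1{(|x|+\beta^{-1}+|s|/\delta)(1+\delta|x|)}\qquad(x\in\R,\ |s|\le1).
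\end{gather*}
Comparing the two factors in the denominator separately, one sees that
\begin{equation}\label{eq:shift}
k_\delta(x+v,s)\le(1+2\delta|y|)^2\,k_\delta(x,s)\qquad\text{whenever }|v|\le2|s||y| .
\end{equation}

\begin{defi}
A \emph{$\delta$-family} $a=(a_\nu)$ consists of bounded functions with $\spec a_\nu\subset\Theta_\delta(\nu)$, indexed by a $\beta$-separated subset of $[-\frac12,\frac12]$. We set
\[
[a]_\delta^2=\sup\sum_\nu\int_\R|a_\nu(x,y_0)|^2\,k_\delta(x-x_0,\nu-\nu_0)\,dx,\qquad
\|a\|_2^2=\sum_\nu\|a_\nu\|_2^2 ,
\]
where the supremum is over $x_0,y_0\in\R$ and $|\nu_0|\le\frac12$. We allow $\|a\|_2=\infty$.
\end{defi}

The function $a_\nu(\cdot,y_0)$ has spectrum in an interval of length $2\beta$, and $k_\delta(x,0)\ge\beta(1+\beta|x|)^{-2}$. A reproducing kernel and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{eq:sup}
\|a_\nu\|_\infty\lesssim[a]_\delta .
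\end{equation}
In contrast, $\sum|a_\nu|^2$ can be much larger than $[a]_\delta^2$. The goal of this section is the following statement.

\begin{prop}\label{prop:completion}
There is an absolute constant $C_*$ with the following property. For either sign $\sigma$ and every $\delta$-family $a$, there is a function $G\equiv_\delta\sum_\nu a_\nu$ such that
\[
\|G\|_\infty\le C_*[a]_\delta,\qquad\|G\|_2\le C_*\|a\|_2 .
\]
\end{prop}

\subsection{Completion up to a cubic error}

\begin{lemma}\label{lem:step}
There are absolute constants $\eps_0>0$ and $C$ such that the following holds. Let $\delta<1/100$, and let $a=(a_j)$ be a $\delta$-family indexed by $200\beta$-separated points $\nu_1<\dots<\nu_N$, with $[a]_\delta\le\eps\le\eps_0$. Then
\[
\sum_ja_j\equiv_\delta G^0-\sum_ja_j',
\]
where $a'$ is a $100\delta$-family and
\[
\|G^0\|_\infty\le C,\qquad\|G^0\|_2\le C\|a\|_2,\qquad[a']_{100\delta}\le C\eps^3,\qquad\|a'\|_2\le C\eps^2\|a\|_2 .
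\]
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:ridge}. By \eqref{eq:sup}, we may choose $\eps_0$ so that $|a_j|\le\frac14$.

\smallskip
(a) \emph{Reduction to ridge functions.} Let $\chi$ be a Schwartz function on $\R$ such that $\int\chi(y)e^{-i\tau y}dy$ equals $1$ for $|\tau|\le\frac32$ and vanishes for $|\tau|\ge2$. Every bounded function $g$ with spectrum in $[-1,1]$ satisfies the sampling formula $g(y)=\sum_{n\in\Z}g(n)\chi(y-n)$. In particular, the integer translates of $\chi$ sum to $1$.

Write $a_j=e_j\,B_j(x+\gamma_jy,y)$, so that $\spec B_j\subset[-\beta,\beta]\times[-\delta,\delta]$. Sampling $B_j$ in its second variable gives
\begin{equation}\label{eq:sampling}
a_j=\sum_{l,n\in\Z}\omega_{l,n}\,r_{j,n},\qquad\omega_{l,n}(x,y)=\chi(\delta x-l)\chi(\delta y-n).
\end{equation}
Here $r_{j,n}$ is the ridge function at $\nu_j$ that agrees with $a_j$ on the line $y=n/\delta$. Parseval's identity for the samples gives
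\begin{equation}\label{eq:parseval}
\frac1\delta\sum_n\|a_j(\cdot,n/\delta)\|_{L^2(\R)}^2\lesssim\|a_j\|_2^2 .
\end{equation}

For each $(l,n)$, apply Proposition~\ref{prop:ridge} to $(r_{j,n})_j$, with the origin moved to $(l/\delta,n/\delta)$. Call the resulting function $G_{l,n}$, and put $G^0=\sum\omega_{l,n}G_{l,n}$. Then $\|G^0\|_\infty\lesssim1$. Moreover, $|G^0|^2\lesssim\sum|\omega_{l,n}||G_{l,n}|^2$, so Proposition~\ref{prop:ridge}(iii) and \eqref{eq:parseval} give $\|G^0\|_2\lesssim\|a\|_2$.

In the next two steps we fix $(l,n)$. By translation invariance we take $l=n=0$, and we drop these indices. Then $|A_j(v)|=|a_j(v,0)|$. We have $\spec\omega\subset[-2\delta,2\delta]^2$, and $|\varphi'|\le4$ on $[-2,2]$. Hence Proposition~\ref{prop:ridge}(ii) shows that
\begin{equation}\label{eq:error}
\omega\sum_jr_j\equiv_\delta\omega G-\sum_jE_j,\qquad E_j=\omega\,r_j(\mu_j-1).
\end{equation}

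\smallskip
(b) \emph{The spectrum of the error.} Fix $j$. We use the coordinates $(u,y)$ with $u=x+\gamma_jy$, and the dual coordinates $(\kappa,\tau)$. The frequency $(\kappa,\tau)$ of $E_j/e_j$ corresponds to the frequency $(s,t)$ of $E_j$ with $\kappa=s-\nu_j$ and $\tau=t-\ell_{\nu_j}(s)$.

The factor $\alpha_i$ is a function of $u+(\gamma_i-\gamma_j)y$. By \eqref{eq:mu}, every frequency of $\mu_j-1$ therefore has the form
\[
(\kappa_0,\tau_0)=\Big(\sum_{i\ne j}\kappa_i,\ \ \sigma\sum_{i\ne j}|\gamma_i-\gamma_j||\kappa_i|\Big),\qquad|\kappa_i|\le6\beta .
\]
Let $L=\sum|\kappa_i|$. The indices with $|i-j|<L/(24\beta)$ contribute at most $L/2$ to this sum. Since $|\gamma_i-\gamma_j|\ge200\beta|i-j|$, the other indices give
\[
\sigma\tau_0\ge200\beta\cdot\frac{L}{24\beta}\cdot\frac L2\ge4\kappa_0^2 .
\]
Multiplication by $\omega A_j(u)$ changes $\kappa$ by at most $3\beta$ and $\tau$ by at most $4\delta$. On $\spec E_j$ we thus have, using \eqref{eq:tangent} for the last inequality,
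\begin{equation}\label{eq:specE}
\sigma\tau\ge-4\delta,\qquad\kappa^2\le\tfrac12\sigma\tau+20\delta,\qquad\sigma(t-\varphi(s))\ge\tfrac12\sigma\tau-20\delta .
\end{equation}

Let $\psi\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Let $\widetilde E_j$ be obtained from $E_j$ by applying the multiplier $\psi(\tau/(100\delta))$. By \eqref{eq:specE},
\begin{equation}\label{eq:lowpass}
E_j\equiv_\delta\widetilde E_j,\qquad\spec\widetilde E_j\subset\Theta_{100\delta}(\nu_j).
\end{equation}

\smallskip
(c) \emph{The size of the error.} At the complex point $(u,y+i\sigma/\delta)$, each factor of $\mu_j$ equals $e^{-h_k(\zeta_k)}$ or its conjugate, where
\[
\zeta_k=u+(\gamma_k-\gamma_j)y+i|\gamma_k-\gamma_j|/\delta\qquad(k\ne j).
\]
The imaginary part of $\zeta_k$ is at most $2/\delta$ and is comparable to $\beta^{-1}+|\nu_k-\nu_j|/\delta$. Write $\Lambda=1+\delta|u|+\delta|y|$. By \eqref{eq:h} and then \eqref{eq:shift},
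\begin{align*}
|h_k(\zeta_k)|&\lesssim\Lambda^2\int|A_k(v)|^2\,k_\delta(v-\Re\zeta_k,\nu_k-\nu_j)\,dv\\
&\lesssim\Lambda^4\int|A_k(v)|^2\,k_\delta(v-u,\nu_k-\nu_j)\,dv .
\end{align*}
Since $\Re h_k\ge0$, the definition of $[a]_\delta$ now gives
\[
|\mu_j(u,y+i\sigma/\delta)-1|\le3\sum_{k\ne j}|h_k(\zeta_k)|\lesssim\eps^2\Lambda^4 .
\]

Put $W_j=\omega(\mu_j-1)$. The function $\chi$ decays rapidly on horizontal strips, so
\[
|W_j(u,y+i\sigma/\delta)|\lesssim\eps^2\Lambda^{-12}.
\]
Applying $\psi(\tau/(100\delta))$ to $W_j(u,\cdot)$ is the same as applying $\psi(\tau/(100\delta))e^{\sigma\tau/\delta}$ to $W_j(u,\cdot+i\sigma/\delta)$. The latter multiplier is a fixed test function of $\tau/\delta$. Since $E_j=e_jA_j(u)W_j$, we conclude that
\begin{equation}\label{eq:sizeE}
|\widetilde E_j|\lesssim\eps^2\Lambda^{-12}\,|A_j(u)| .
\end{equation}

\smallskip
(d) \emph{Summation.} Let $a_j'$ be the sum of the functions $\widetilde E_j$ over all $(l,n)$. All the sums over $(l,n)$ converge boundedly. By \eqref{eq:sampling}, \eqref{eq:error} and \eqref{eq:lowpass}, $a'$ is a $100\delta$-family and $\sum a_j\equiv_\delta G^0-\sum a_j'$. Summing \eqref{eq:sizeE} over $l$ gives
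\begin{equation}\label{eq:aprime}
|a_j'(x,y)|\lesssim\eps^2\sum_n\frac{|a_j(x+\gamma_j(y-n/\delta),\,n/\delta)|}{(1+|\delta y-n|)^{10}} .
\end{equation}
Together with \eqref{eq:parseval}, this yields $\|a'\|_2\lesssim\eps^2\|a\|_2$.

Finally, fix $x_0,y_0,\nu_0$, and put $\eta=y_0-n/\delta$. We have $|\gamma_j-\varphi'(\nu_0)|\le2|\nu_j-\nu_0|$. So \eqref{eq:shift}, together with the definition of $[a]_\delta$ at the center $x_0+\varphi'(\nu_0)\eta$, gives
\[
\sum_j\int|a_j(x+\gamma_j\eta,n/\delta)|^2\,k_\delta(x-x_0,\nu_j-\nu_0)\,dx\le(1+2\delta|\eta|)^2\eps^2 .
\]
Since $k_{100\delta}\le100k_\delta$, estimate \eqref{eq:aprime} and Minkowski's inequality give $[a']_{100\delta}\lesssim\eps^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:completion}]
Let $\eps_0$ and $C$ be as in Lemma~\ref{lem:step}, and fix $\eps\le\min(\eps_0,1)$ with $200C\eps^2\le\frac12$. If $\delta\ge1/100$, a $\delta$-family has at most $11$ members. By \eqref{eq:sup}, the function $G=\sum a_\nu$ then works with an absolute constant $C_*$. We take $C_*\ge400C/\eps$.

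Now let $\delta<1/100$, and assume the statement for $100\delta$ with this constant. By homogeneity we may assume $[a]_\delta=\eps$. Split $a$ into $200$ subfamilies with $200\beta$-separated index sets. Apply Lemma~\ref{lem:step} to each of them, and the inductive hypothesis to each family $a'$. Adding the results gives $G\equiv_\delta\sum a_\nu$ with
\[
\|G\|_\infty\le200(C+C_*C\eps^3)\le C_*\eps,\qquad
\|G\|_2\le200(C+C_*C\eps^2)\|a\|_2\le C_*\|a\|_2 .\qedhere
\]
\end{proof}

\section{Multipliers of thin annuli on one-sided functions}\label{sec:annuli}

\subsection{The cap pieces of a bounded function}
The logarithm in Theorem~\ref{thm:main} comes from the next lemma. As in C\'ordoba's estimate for the Kakeya maximal function \cite{Cor77}, each dyadic angle contributes a bounded amount.

\begin{lemma}\label{lem:caps}
Let $\delta$ be small, and let $m$ be $(\delta/4)$-adapted and supported in $\{|s|\le\frac14,\ t<0\}$. For $b\in L^\infty(\R^2)$, the function $m(D)b$ is the sum of the members of two $\delta$-families, each of which satisfies
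\[
[a]_\delta\lesssim\Big(\log\frac1\delta\Big)^{1/2}\|b\|_\infty,\qquad\|a\|_2\lesssim\|b\|_2 .
\]
\end{lemma}

\begin{proof}
On $\supp m$ we have $|t-\varphi(s)|\le\delta/2$. Using a smooth partition of unity in $s$, write $m=\sum m_\nu$, where $\nu\in\frac\beta2\Z$ and $|s-\nu|\le\beta/2$ on $\supp m_\nu$. Then $\supp m_\nu\subset\Theta_\delta(\nu)$, and $m_\nu$ has uniformly bounded derivatives in the variables $(s-\nu)/\beta$ and $(t-\ell_\nu(s))/\delta$. Put $a_\nu=m_\nu(D)b$, and form two families according to the parity of $2\nu/\beta$. The $L^2$ bound follows from Plancherel's theorem.

Let $\|b\|_\infty=1$. We claim that, for all $n\ge1$ and all $x_0,y_0,\nu_0$,
\begin{equation}\label{eq:local}
\sum_{|\nu-\nu_0|\le n\beta}\ \int_{|x-x_0|\le n/\beta}|a_\nu(x,y_0)|^2\,dx\lesssim\frac n\beta .
\end{equation}
Inverting the Fourier transform in $t$, we write
\[
a_\nu(\cdot,y_0)=\int_\R\frac{\delta}{(1+\delta|\eta|)^{10}}\ K_{\nu,\eta}*b(\cdot,y_0-\eta)\,d\eta .
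\]
Here $\widehat{K_{\nu,\eta}}$ is uniformly bounded and supported in $|s-\nu|\le\beta$, and
\[
|K_{\nu,\eta}(x)|\lesssim\beta\,(1+\beta|x+\varphi'(\nu)\eta|)^{-10}.
\]
Fix $\eta$. Let $I$ be the interval with center $x_0+\varphi'(\nu_0)\eta$ and radius $2n(1+\delta|\eta|)/\beta$. By Plancherel's theorem,
\[
\sum_\nu\big\|K_{\nu,\eta}*(\mathbf 1_Ib(\cdot,y_0-\eta))\big\|_2^2\lesssim|I| .
\]
For $\nu$ and $x$ as in \eqref{eq:local}, the point $x+\varphi'(\nu)\eta$ is at distance at least $n/\beta$ from the complement of $I$. The rest of $b(\cdot,y_0-\eta)$ therefore contributes $O(n^{-9})$ to each of the $O(n)$ convolutions. Minkowski's inequality in $\eta$ proves \eqref{eq:local}.

For $|s|\le1$, choosing a dyadic $n$ comparable to $1+\beta|x|+|s|/\beta$ shows that
\[
k_\delta(x,s)\lesssim\sum_{n=1,2,4,\dots}\frac\beta n\min\Big(1,\frac1{n\beta}\Big)\mathbf 1_{\{|x|\le n/\beta,\ |s|\le n\beta\}} .
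\]
By \eqref{eq:local}, $[a]_\delta^2\lesssim\sum_n\min(1,1/(n\beta))\lesssim\log\frac1\delta$.
\end{proof}

\subsection{The upper bound}
We fix a cutoff $\Phi(s,t)=\Phi_0(t-\varphi(s))\Phi_1(s)$. Here $\Phi_0\in C_c^\infty(-\frac1{10},\frac1{10})$ equals $1$ near $0$, and $\Phi_1\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on $[-\frac13,\frac13]$.

\begin{proof}[Proof of \eqref{eq:main}]
The estimate is clear for $p=2$, and also when $\delta$ is bounded below. By a finite partition of unity and rotations, and after renaming $\delta$, we may assume that $m$ is as in Lemma~\ref{lem:caps}. Replacing $F$ by $\Phi(D)F$ does not change $m(D)F$. So we may assume that $\spec F$ is a compact subset of $U_\delta^\sigma$, with $\sigma=-$ if $\spec F\subset\overline B$, and $\sigma=+$ in the other case.

Apply Lemma~\ref{lem:caps} to $\overline m$, and then Proposition~\ref{prop:completion}. For every $b\in L^2\cap L^\infty$, we obtain $G\equiv_\delta\overline m(D)b$ with
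\begin{equation}\label{eq:Gb}
\|G\|_\infty\le M\|b\|_\infty,\qquad\|G\|_2\lesssim\|b\|_2,\qquad M=C\Big(\log\frac1\delta\Big)^{1/2}.
\end{equation}
It satisfies $\int m(D)F\cdot\overline b=\int F\,\overline G$. This proves the case $p=1$.

Let $1<p<2$ and $q=p'$, and let $b$ be a simple integrable function. Put $S_k=\{2^{k-1}<|b|\le2^k\}$. Let $G_k$ be the function associated with $b\mathbf 1_{S_k}$ by \eqref{eq:Gb}, and let $G=\sum G_k$. Since $|\sum_{k\le l}G_k|\le2^{l+1}M$, Chebyshev's inequality gives
\[
\big|\{|G|>2^{l+2}M\}\big|\lesssim(2^lM)^{-2}\Big(\sum_{k>l}2^k|S_k|^{1/2}\Big)^2 .
\]
As $q>2$, Young's inequality for sequences now yields
\[
\|G\|_q^q\lesssim M^{q-2}\sum_l\Big(\sum_{k>l}2^{-(k-l)(q-2)/2}\,2^{kq/2}|S_k|^{1/2}\Big)^2\lesssim M^{q-2}\|b\|_q^q .
\]
Hence $|\int m(D)F\cdot\overline b|\lesssim M^{1-2/q}\|F\|_p\|b\|_q$. This is \eqref{eq:main}.
\end{proof}

\subsection{Optimality of the exponent}
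We follow Fefferman's use of Besicovitch sets \cite{Fef71}, with the explicit configuration of Keich \cite{Kei99}. A one-sided function cannot be cut off along a tube, so we use an outer function instead.

\begin{prop}\label{prop:sharp}
Let $1\le p<2$, and fix one side of the circle. Suppose that \eqref{eq:main} holds on that side, for every choice of the constants $C_{a,b}$, with an exponent $\varkappa\ge0$ in place of $\frac1p-\frac12$. Then $\varkappa\ge\frac1p-\frac12$.
\end{prop}

\begin{proof}
We treat spectra in $\overline B$. For the other side, one uses the lower half-plane and reverses the sign of $\tau$ below.

Let $\beta=2^{-n}$, and use the coordinates $(X,Y)=(\delta x,\delta y)$. For $j\in\{0,1\}^n$, put
\[
L_j(Y)=\tfrac14\sum_{i=1}^nj_i2^{-i}\Big(Y-\frac in\Big),\qquad T_j=\{|X+L_j(Y)|\le\beta/10\}.
\]
For $2\le Y\le3$, the numbers $Y-i/n$ are at least $1$ and decrease with $i$. So the $L_j(Y)$ are $\beta/4$-separated, and the tubes $T_j$ are disjoint there. Next, suppose that $|Y-k/n|\le1/n$, where $1\le k\le n$. The $L_j(Y)$ with given $j_1,\dots,j_k$ then lie in an interval of length $O(2^{-k}/n)$. The slice of $\bigcup T_j$ at height $Y$ therefore has measure $O(1/n+2^{k-n})$. Hence the part of $\bigcup T_j$ with $0\le Y\le1$ has area $O(1/n)$. Widening the tubes by a factor $2^k$ increases this area by at most the same factor.

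Let $\nu_j\in[0,\frac14]$ be defined by $\varphi'(\nu_j)=L_j'$. For a nonnegative bump function $\psi$ with small support around $0$, set
\[
v_j(x,y)=\frac1\beta\int\psi\Big(\frac{s-\nu_j}\beta\Big)e^{i(s(x+L_j(0)/\delta)+\varphi(s)y)}\,ds .
\]
Then $|v_j|\gtrsim1$ on $T_j\cap\{|Y|\le3\}$, and integration by parts gives
\[
|v_j|\lesssim(1+|Y|)^{4}\big(1+|X+L_j(Y)|/\beta\big)^{-4}.
\]
Let $S=(\sum|v_j|^2)^{1/2}$. Apply H\"older's inequality on the unions of the dyadically widened tubes for the first estimate below, and use disjointness for the last one:
\begin{gather*}
\iint_{0\le Y\le1}S^p\,dX\,dY\lesssim n^{p/2-1},\qquad\int S^p\,dX\lesssim(1+|Y|)^{4p},\\
\int S^p\,dX\gtrsim1\quad\text{for }2\le Y\le3 .
\end{gather*}

Let $H$ be the outer function on the upper half-plane whose boundary modulus is $1$ on $[0,1]$ and $n^{-1}(1+|Y|)^{-6}$ elsewhere. Fix a small $\eta>0$. By Poisson's formula, $|H(Y+i\eta)|\gtrsim n^{-c\eta}$ for $\frac13\le Y\le\frac23$, with $c$ absolute. For independent random signs, put
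\[
v=\sum\pm v_j,\qquad F=\Phi(D)\big(H(\delta y)\,v\big).
\]
The spectrum of $v$ lies on the graph of $\varphi$, so $\spec F\subset\overline B$. By Khintchine's inequality, $\mathbb E\|F\|_p^p\lesssim\delta^{-2}n^{p/2-1}$.

Apply to $F$ the multiplier $e^{-(\eta+2i)\tau}$, where $\tau=(t-\varphi(s))/\delta\ge0$, and call the result $F'$. On $\spec F$, this multiplier can be written as $\sum_k2^{-k}m_k$ with $2^k\delta$-adapted $m_k$, plus a multiplier whose kernel is bounded in $L^1$. The constants depend only on $\eta$. By hypothesis, $\|F'\|_p\lesssim n^\varkappa\|F\|_p$. On the other hand,
\[
F'=\big(H(\delta y-2+i\eta)+O(\delta)\big)\,v,
\]
the error being due to $\Phi_0$. Restricting to $\frac73\le Y\le\frac83$, we get $\mathbb E\|F'\|_p^p\gtrsim\delta^{-2}n^{-c\eta p}$. Letting $n\to\infty$ gives $\varkappa\ge\frac1p-\frac12-c\eta$, and $\eta$ is arbitrary.
\end{proof}

For $p=2$, the optimality of the exponent $0$ is obvious. This completes the proof of Theorem~\ref{thm:main}.

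\section{Applications to the disc}\label{sec:applications}

\subsection{The Bochner--Riesz index on the Paley--Wiener space}

\begin{proof}[Proof of Theorem~\ref{thm:BR}]
Write
\[
(1-|\xi|^2)_+^\lambda=m_0+\sum_{k\ge1}2^{-k\lambda}m_k,
\]
where $m_0\in C_c^\infty(B)$ and $m_k$ is $2^{-k}$-adapted. For $1\le p\le2$, Theorem~\ref{thm:main} bounds the norm of $T^\lambda$ on $\PW^p$ by $C+C\sum_k2^{-k\lambda}k^{1/2}<\infty$. For $p>2$ and $\lambda>\frac12-\frac2p$, boundedness follows from Theorem~\ref{thm:CS}.

For the converse we use a focusing example. Choose $g\in C_c^\infty(1,2)$ with $\int g=0$ and $\int v^\lambda g(v)\,dv\ne0$, and let $\widehat F(\xi)=g((1-|\xi|^2)/\delta)$. Then
\[
F(z)=c\,\delta\int g(v)\,J_0\big(\sqrt{1-\delta v}\,|z|\big)\,dv .
\]
We have $|F(z)|\lesssim\delta^{3/2}(1+\delta|z|)^{-3}$. For $|z|\le1/\delta$, this follows from $\int g=0$ and $|J_0'(r)|\lesssim r^{-1/2}$. For larger $|z|$, it follows from the asymptotics of $J_0$ and integration by parts. Hence $\|F\|_p\lesssim\delta^{3/2-2/p}$. On the other hand, Bernstein's inequality gives
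\[
\|T^\lambda F\|_p\gtrsim|T^\lambda F(0)|\gtrsim\delta^{1+\lambda}.
\]
Thus boundedness forces $\lambda\ge\frac12-\frac2p$.
\end{proof}

\subsection{Ditkin's condition}
Fix $g\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $\theta_\delta(\xi)=g((|\xi|-1)/\delta)$.

\begin{proof}[Proof of Theorem~\ref{thm:Ditkin}]
Let $\chi\in C_c^\infty(\R^2)$ equal $1$ on $2B$. Put $c=1-2\delta$ if $E=\overline B$, and $c=1+2\delta$ otherwise. Define
\[
f_\delta(\xi)=\chi(\xi)\big(f(\xi)-f(c\xi)\big).
\]
The function $f(c\xi)$ vanishes on $E\cup\supp\theta_\delta$. Hence $f_\delta$ vanishes on $E$, and $\theta_\delta f=\theta_\delta f_\delta$. Moreover,
\[
\big\|\chi(\xi)(e^{-iz\cdot\xi}-e^{-icz\cdot\xi})\big\|_A\lesssim\min(1,\delta|z|),
\]
because the left side is the $L^1$ distance between two translates of a Schwartz function. We integrate this against $|F(z)|$ and apply Theorem~\ref{thm:main} with $p=1$. For $\delta=R^{-2}$, we get
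\[
\|\theta_\delta f\|_A\lesssim\Big(\log\frac1\delta\Big)^{1/2}\|f_\delta\|_A\lesssim(\log R)^{1/2}\Big(\frac{\|F\|_1}R+\int_{|z|>R}|F|\Big).
\]
By \eqref{eq:tail}, this tends to $0$ along a sequence $R\to\infty$. The function
\[
g_R(\xi)=\chi(\xi/R)\,(1-\theta_\delta(\xi))\,\mathbf 1_{\R^2\setminus E}(\xi)
\]
belongs to $C_c^\infty(\R^2\setminus E)$, and $f-g_Rf=(1-\chi(\cdot/R))f+\theta_\delta f$. Both terms tend to $0$ in $A(\R^2)$ along the same sequence.
\end{proof}

\begin{rem}
Without hypothesis \eqref{eq:tail}, we still have $\|\theta_\delta(D)F\|_1\lesssim(\log\frac1\delta)^{1/2}\|F\|_1$. We also have the trivial bound $\|\theta_\delta(D)F\|_\infty\lesssim\delta\|F\|_1$. Hence, for every integrable one-sided $F$, the part $\theta_\delta(D)F$ removed by the cutoff tends to $0$ in $L^p$ for every $p>1$. At $p=1$, the proof of Proposition~\ref{prop:sharp} shows that adapted multipliers are not uniformly bounded on one-sided functions. An estimate of the type \eqref{eq:main} alone therefore cannot show that the disc is a Ditkin set.
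\end{rem}

\end{document}
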